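\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Fell Line Bundles and Kirchberg Algebras]{Fell Line Bundles and the\\ Morphisms of Kirchberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gelfand duality, \'etale groupoid, Fell bundle, C*-diagonal, Kirchberg algebra}

\begin{document}

\begin{abstract}
We equip each UCT Kirchberg algebra with a C*-diagonal, chosen once and for all, such that every KK-class between two of these algebras is induced by a morphism of their Weyl bundles. Up to asymptotic unitary equivalence, every unital homomorphism between them therefore comes from a map of twisted \'etale equivalence relations. We also show that twists are unavoidable for morphisms, although they are known to be unnecessary for objects.
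\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Historical Background}

Gelfand duality makes two assertions. Every commutative C*-algebra comes from a space, and every homomorphism between such algebras comes from a map of those spaces.

For the first assertion there is a well developed non-commutative counterpart. Kumjian \cite{Kumjian1986} and Renault \cite{Renault2008} showed that a C*-diagonal or Cartan subalgebra exhibits a C*-algebra as the sections of a Fell line bundle over an \'etale groupoid. Some C*-algebras admit no such description (see \cite{BGP2026} and \cite{FIT2026}), but all those covered by the classification programme do, by Li's theorem \cite{Li2020}. One can even ask for a principal groupoid and a trivial line bundle. This was proved for UCT Kirchberg algebras by Evington and Sibbel in \cite{ES2026a} and \cite{ES2026b} (see also \cite{OY2026}), and for stably finite algebras by Ivanov and Raad in \cite{IR2026}.

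The second assertion is the subject of Bice's duality \cite{Bice2021}, which identifies morphisms of Fell bundles with structure-preserving homomorphisms of their C*-algebras (see also \cite[\S5]{Li2020} and \cite{Taylor2023}). This describes the homomorphisms that come from groupoids, but leaves open how many there are. A typical homomorphism preserves no given diagonal. As inner automorphisms already move diagonals around, the natural hope is to reach all homomorphisms up to the equivalence used in classification.

Some particular maps have been realised. Certain finite groups of symmetries of K-theory were lifted to specially built models of Kirchberg algebras in \cite{BKP2003}, \cite{Spielberg2007} and \cite{Katsura2008}. Closest to the present work is a result of Deeley, Putnam and Strung \cite[Theorem 6.3]{DPS2026}. Given a homomorphism between the K-groups of two stable UCT Kirchberg algebras, they construct models for which it is induced by an open inclusion of groupoids. There the models depend on the homomorphism, and it is the map on K-theory that is prescribed, rather than the KK-class.

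\subsection*{Motivation}

Our aim is to prove the second assertion for UCT Kirchberg algebras in the form it takes for commutative algebras, where a single model of each algebra serves for all morphisms at once.

\begin{main}
Each UCT Kirchberg algebra $A$ can be given a C*-diagonal $D_A$ in such a way that, for all $A$ and $B$, every $x\in KK(A,B)$ is the class of an injective homomorphism $A\rightarrow B$ preserving the diagonals, their normalisers and their expectations. If $A$ and $B$ are unital and $x_*[1]=[1]$ then it can be taken to be unital.
\end{main}

By the Kirchberg-Phillips theorem, every unital homomorphism between UCT Kirchberg algebras is then asymptotically unitarily equivalent to one induced by a Fell morphism of their Weyl bundles. The UCT cannot be dropped, as it follows from the existence of a diagonal \cite{BarlakLi2017}.

To see where the difficulty lies, recall that $KK(A,B)$ contains the group
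\[\mathrm{Ext}(K_0(A),K_1(B))\oplus\mathrm{Ext}(K_1(A),K_0(B)),\]
which is invisible on K-theory. If we place the two K-groups in adjacent cohomological degrees of a space then one summand is realised by continuous maps. The other requires a shift of two degrees, i.e. Bott periodicity. We implement this shift with a Hopf bundle defined on just an open subset of the space. In fact some such device is necessary. We exhibit an automorphism of a Kirchberg algebra whose KK-class is not induced by an untwisted morphism of any groupoid model. Thus line bundles and their morphisms, which \cite{ES2026b} and \cite{IR2026} remove from the theory of objects, are essential to the theory of morphisms.

A second difficulty is that $D_B$ must be fixed before we know which of the continuum many morphisms it has to receive. We deal with this by building enough partial line bundles and K-theoretically trivial points into each model in advance.

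\subsection*{Outline}

After some preliminaries in \S\ref{Preliminaries}, we show in \S\ref{Patchworks} how to enlarge a diagonal by partial line bundles. In \S\ref{Hulls} we embed nuclear diagonal pairs into KK-equivalent Kirchberg pairs in a way that respects morphisms. All KK-classes between suitable commutative algebras are then realised in \S\ref{MooreSpaces}. These ingredients are assembled in \S\ref{Models}, where the main theorem appears as Theorem \ref{Fullness}. Lastly, the necessity of twists is proved in Theorem \ref{Necessity}.

\part{Diagonal Pairs}

\section{Preliminaries}\label{Preliminaries}

Our C*-algebras are separable, apart from ambient algebras of operators, and homomorphisms preserve the involution. Spaces are locally compact, Hausdorff and second countable, line bundles are Hermitian, and $0\in\mathbb{N}$. We write Kasparov products as compositions and refer to \cite{Blackadar1998} for KK-theory.

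\subsection{Diagonals}

A \emph{normaliser} of $D\subseteq A$ is an element $n\in A$ such that $nDn^*\cup n^*Dn\subseteq D$. It is \emph{free} if $n^2=0$.

\begin{dfn}[from \cite{Kumjian1986}]
We call $(A,D)$ a \emph{diagonal pair}, and $D$ a \emph{C*-diagonal}, if $D$ is a commutative C*-subalgebra containing an approximate unit of $A$ and there is a faithful expectation $\Phi:A\rightarrow D$ such that
\[\tag{Kernel}\label{Kernel}\ker\Phi\subseteq\overline{\mathrm{span}}\{n:n\text{ is a free normaliser}\}.\]
\end{dfn}

If $n$ is a free normaliser then $n^*n$ and $nn^*$ are orthogonal elements of $D$. Hence $nDn=\{0\}$ and $\Phi(n)=0$, so equality holds in \eqref{Kernel}.

We use the following consequences of \cite{Kumjian1986} and \cite{Renault2008}. If $(A,C_0(X))$ is a diagonal pair then $A$ is the reduced C*-algebra of a Fell line bundle, its \emph{Weyl bundle}, over a principal \'etale groupoid with unit space $X$. Elements of $A$ are sections of this bundle, and the normalisers are those supported on slices. For $\chi\in X$, let $(\pi_\chi,\xi_\chi)$ be the GNS representation of $\chi\circ\Phi$. It has an orthonormal basis $(\xi_i)$, including $\xi_\chi$, indexed by the points $\chi_i$ of the orbit of $\chi$, such that
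\begin{enumerate}
\item the vector state of $\xi_i$ is $\chi_i\circ\Phi$,
\item normalisers take basis vectors to multiples of basis vectors, and
\item each basis vector equals $\pi_\chi(n)\xi_\chi$, for some normaliser $n$.
\end{enumerate}
If $A$ is simple then every orbit is dense. Direct sums, minimal tensor products and corners by diagonal projections of diagonal pairs are again diagonal pairs.

\begin{dfn}
A \emph{morphism} of diagonal pairs is a homomorphism taking the diagonal into the diagonal and normalisers to normalisers.
\end{dfn}

Morphisms preserve free normalisers and hence expectations. They are thus the structure-preserving morphisms of \cite{Bice2021}, which correspond to Fell morphisms of the Weyl bundles. The following test is a variant of one in \cite[\S5]{Li2020}.

\begin{lem}\label{Spanning}
Let $(A,D)$ and $(A',D')$ be diagonal pairs and let $\varphi:A\rightarrow A'$ be a homomorphism with $\varphi[D]\subseteq D'$. If $\varphi$ takes some densely spanning set $\mathcal{M}$ of normalisers to normalisers then $\varphi$ is a morphism.
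\end{lem}

\begin{proof}
Take a normaliser $n$ and a point $\chi$ with $\chi(n^*n)>0$. The arrow in $\mathrm{supp}(n)$ with source $\chi$ lies in $\mathrm{supp}(m)$, for some $m\in\mathcal{M}$. Both supports are open slices, so $nd\in mD$ for all $d\in D$ supported sufficiently close to $\chi$. For such $d$, $\varphi(nd)$ is a normaliser. By a partition of unity, $n$ is a limit of elements $nh$ where $h=\sum_jd_j^2$, for finitely many positive $d_j$ of this kind. For $b\in D'$,
\[\varphi(nh)b\varphi(n)^*=\sum_j\varphi(nd_j)b\varphi(nd_j)^*\in D'.\]
Thus $\varphi(n)D'\varphi(n)^*\subseteq D'$, and the same argument applies to $n^*$.
\end{proof}

\subsection{Classification}

A \emph{Kirchberg algebra} is a separable nuclear simple purely infinite C*-algebra. It is either unital or stable \cite{Zhang1992}. We need the following forms of the Kirchberg-Phillips theorem (see \cite{Phillips2000}, \cite[Theorem 8.4.1]{Rordam2002} and \cite{Gabe2024}).

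\begin{thm}\label{KP}
Let $A$ and $B$ be UCT Kirchberg algebras.
\begin{enumerate}
\item\label{KPiso} If both are stable then every isomorphism $K_*(A)\cong K_*(B)$, and every invertible class in $KK(A,B)$, is induced by an isomorphism. The same is true if both are unital and the class of the unit is preserved.
\item\label{KPunique} Two non-zero homomorphisms $A\rightarrow B$ with the same KK-class are asymptotically unitarily equivalent, provided that both are unital or $B$ is stable.
\end{enumerate}
\end{thm}

We also recall from \cite{RS1987} that if $A$ satisfies the UCT and $K_*(A)$ is free then $KK(A,B)=\mathrm{Hom}(K_*(A),K_*(B))$.

\section{Patchworks}\label{Patchworks}

Here we amplify a diagonal pair by partial line bundles, much as Kumjian does for continuous trace algebras in \cite{Kumjian1986}.

\begin{dfn}
A \emph{patch} over a space $X$ is a pair $(O,L)$ where $O\subseteq X$ is open and $L$ is a line bundle on $O$. A \emph{patchwork} is a countable family $Y=(O_k,L_k)_k$ of patches. We ignore empty patches and write $|Y|=\bigsqcup_kO_k$.
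\end{dfn}

Let $(B,D)$ be a diagonal pair and let $Y$ be a patchwork over the spectrum $X$ of $D$. The $C_0$-sections of the bundles $L_k$ form Hilbert $D$-modules $E_k$, and we define
\[E_Y=\bigoplus_kE_k\qquad\text{and}\qquad B[Y]=\mathcal{K}(E_Y\otimes_DB).\]
The module $E_Y\otimes_DB$ defines a class $\iota_Y\in KK(B[Y],B)$. It is a Morita equivalence if the $O_k$ cover $X$, or if $B$ is simple and $|Y|\neq\emptyset$. Note that $B[Y]=B$ when $Y$ consists of just the trivial bundle on $X$.

We view $\xi\in E_Y$ as the operator $b\mapsto\xi\otimes b$. Then $B[Y]$ is densely spanned by the operators $\xi b\eta^*$, for $\xi\in E_k$, $\eta\in E_l$ and $b\in B$. Those with $k=l$ and $b\in D$ densely span a copy of $\bigoplus_k\mathcal{K}(E_k)=C_0(|Y|)$.

\begin{prp}
$(B[Y],C_0(|Y|))$ is a diagonal pair.
\end{prp}

\begin{proof}
An approximate unit of $C_0(|Y|)$ is one for $B[Y]$. Letting $B[Y]$ act on $E_Y\otimes_DB\otimes_\Phi D$ and compressing to $E_Y$ yields an expectation $\Psi$ onto $\mathcal{K}(E_Y)$ with $\Psi(\xi b\eta^*)=\xi\Phi(b)\eta^*$. It is faithful because $\xi^*\Psi(a)\xi=\Phi(\xi^*a\xi)$. Passing to diagonal blocks then yields a faithful expectation onto $C_0(|Y|)$.

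If $n$ normalises $D$, $\xi\in E_k$ and $\eta\in E_l$ then $\xi n\eta^*$ normalises $C_0(|Y|)$. The kernel of the expectation is densely spanned by such elements with either $k\neq l$ or $n$ free. In both cases $(\xi n\eta^*)^2=\xi n\langle\eta,\xi\rangle n\eta^*=0$.
\end{proof}

We say $Y$ \emph{embeds} in $Y'$ if its patches are isomorphic to restrictions of distinct patches of $Y'$. By Lemma \ref{Spanning}, the resulting inclusion $B[Y]\rightarrow B[Y']$ is a morphism. Composing it with $\iota_{Y'}$ gives $\iota_Y$.

Patchworks can also be pulled back. A morphism $\varphi:A\rightarrow B[Y]$ acts on diagonals as composition with a proper map $f$ from an open subset of $|Y|$ to the spectrum of the diagonal of $A$. Given a patchwork $Y_0=(O^0_j,L^0_j)_j$ over that spectrum, we define a patchwork over $X$ by
\[\varphi^*Y_0=(f^{-1}[O^0_j]\cap O_k,\ f^*L^0_j\otimes L_k)_{j,k}.\]

\begin{prp}\label{Pullback}
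There is a morphism $\widetilde\varphi:A[Y_0]\rightarrow B[\varphi^*Y_0]$, which acts on diagonals as composition with $f$ on each patch, such that
\[\iota_{\varphi^*Y_0}\circ[\widetilde\varphi]=\iota_Y\circ[\varphi]\circ\iota_{Y_0}.\]
\end{prp}

\begin{proof}
The map $\xi\otimes\eta\mapsto(\xi\circ f)\otimes\eta$ identifies $E_{Y_0}\otimes E_Y$ with $E_{\varphi^*Y_0}$. It follows that
\[(E_{Y_0}\otimes A)\otimes_\varphi(E_Y\otimes B)=E_{\varphi^*Y_0}\otimes B.\]
As $\varphi$ acts by compact operators, so does $\widetilde\varphi(a)=a\otimes1$. The action on diagonals and the KK-class are then as stated. For $\xi$ in a single patch of $Y_0$, both $t_\xi:y\mapsto\xi\otimes y$ and its adjoint conjugate one of $C_0(|Y|)$ and $C_0(|\varphi^*Y_0|)$ into the other. So $\widetilde\varphi(\xi n\eta^*)=t_\xi\varphi(n)t_\eta^*$ is a normaliser whenever $n$ is, and Lemma \ref{Spanning} applies.
\end{proof}

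Call a patch $(O,L)$ \emph{small} if $\mathrm{cl}(O)$ is compact and $L$ extends to a neighbourhood of $\mathrm{cl}(O)$. As $f$ above is proper, small patches pull back to small patches.

\begin{lem}\label{Universal}
Over any space $X$ there is a patchwork $\widehat{Y}$ of small patches, covering $X$, in which every patchwork of small patches embeds.
\end{lem}

\begin{proof}
Fix a countable basis of relatively compact open sets that is closed under finite unions. Every small patch is a restriction of a small patch $(O,L)$ with $O$ in this basis. There are only countably many of the latter up to isomorphism, as the compact metrisable space $\mathrm{cl}(O)$ carries only countably many line bundles. Let $\widehat{Y}$ consist of infinitely many copies of each.
\end{proof}

\section{Toeplitz Hulls}\label{Hulls}

Kumjian \cite{Kumjian2004} used Toeplitz-Pimsner algebras to embed unital nuclear C*-algebras in KK-equivalent Kirchberg algebras. To obtain diagonals, we combine this with the `liberation' technique of Evington and Sibbel, which has its roots in \cite{SW2025}. For commutative coefficients, the algebra below is the one constructed in \cite{ES2026a}.

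By \cite{DPS2018}, we can fix a minimal homeomorphism $\zeta$ of an infinite compact metrisable space $Z$ such that $\mathbb{C}\rightarrow C(Z)$ is a KK-equivalence.

\begin{dfn}
A \emph{marked pair} $(P,D,\Omega)$ is a non-zero non-unital nuclear diagonal pair with a countable set $\Omega$ of characters of $D$ whose orbits have dense union. A morphism $F:P\rightarrow P'$ of marked pairs is \emph{marked} if
\[\tag{Marked}\forall\chi\in\Omega\ \exists\chi'\in\Omega'\ (\chi=\chi'\circ F).\]
\end{dfn}

\begin{center}
\textbf{For the rest of this section $(P,D,\Omega)$ is a marked pair.}
\end{center}

Let $\pi:P\rightarrow\mathcal{B}(H)$ be the sum of countably infinitely many copies of $\pi_\chi$, for each $\chi\in\Omega$. The bases from \S\ref{Preliminaries} together give a basis $(\xi_i)_{i\in I}$ of $H$. The corresponding characters $\chi_i$ are dense and each occurs infinitely often. In particular, $\pi$ is faithful. We call elements of $I$ \emph{letters}, and we let $i(\chi)$ be the letter of the cyclic vector in the first copy of $\pi_\chi$.

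Let $C=P\otimes C(Z)$ and consider the Hilbert $C$-module
\[\mathcal{F}=\bigoplus_{k\geq0}H^{\otimes k}\otimes C.\]
This is a sum of copies of $C$ indexed by words in $I$. Let $s_i$ be the isometry $y\mapsto\xi_i\otimes y$ and, for a word $\mu$, let $s_\mu$ be the corresponding product. We let $a\in P$ act by multiplication when $k=0$ and by $\pi(a)$ on the first tensor factor when $k\geq1$. We let $f\in C(Z)$ act on the $k$th summand as multiplication by $f\circ\zeta^k$. These actions commute and
\begin{equation}\label{Relations}
s_i^*s_j=\delta_{ij},\qquad as_i=\sum_j\pi(a)_{ji}s_j\qquad\text{and}\qquad fs_i=s_i(f\circ\zeta).
\end{equation}
The \emph{hull} of $P$ and its diagonal are defined by
\begin{align*}
\mathsf{T}(P)&=\overline{\mathrm{span}}\{s_\mu cs_\nu^*:c\in C\}.\\
\mathsf{D}(P)&=\overline{\mathrm{span}}\{s_\mu ds_\mu^*:d\in D\otimes C(Z)\}.
\end{align*}
Left multiplication by $s_i$ or by $f\in C(Z)$ preserves $\mathsf{T}(P)$.

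The hull is the Toeplitz algebra of the $C$-correspondence $H\otimes C$ with left action
\[(a\otimes f)(\xi\otimes c)=\pi(a)\xi\otimes(f\circ\zeta)c.\]
It is therefore nuclear \cite[Theorem 7.2]{Katsura2004} and universal for representations of this correspondence, and $C\rightarrow\mathsf{T}(P)$ is a KK-equivalence \cite[Theorems 3.4 and 4.4]{Pimsner1997}. By our choice of $Z$, so is $P\rightarrow\mathsf{T}(P)$.

\begin{prp}
$(\mathsf{T}(P),\mathsf{D}(P))$ is a diagonal pair.
\end{prp}

\begin{proof}
Let $C^+=(P+\mathbb{C}1)\otimes C(Z)$ and $D^+=(D+\mathbb{C}1)\otimes C(Z)$, and extend $\Phi$ to a faithful expectation $C^+\rightarrow D^+$. Each $y\in\mathsf{T}(P)$ is a matrix, indexed by words, with entries in $C^+$. The elements of
\[\mathsf{D}^+=\overline{\mathrm{span}}\{s_\mu ds_\mu^*:d\in D^+\}\]
are diagonal matrices with entries in $D^+$. Together with \eqref{Relations}, this shows that $\mathsf{D}(P)$ is a commutative C*-algebra. As $\pi$ is non-degenerate, an approximate unit of $D$ is also one for $\mathsf{T}(P)$.

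Let $\Psi(y)$ be the diagonal matrix with entries $\Phi(y_{\kappa\kappa})$. Then $\Psi$ is a faithful positive contraction. As the vector state of $\xi_i$ is $\chi_i\circ\Phi$, we see that
\[\Psi(s_\mu cs_\nu^*)=\delta_{\mu\nu}s_\mu\Phi(c)s_\mu^*.\]
So $\Psi$ is an expectation onto $\mathsf{D}(P)$, and $\mathsf{D}^+\cap\mathsf{T}(P)=\mathsf{D}(P)$.

If $n\in P$ is a normaliser then each $ns_i$ is a multiple of some $s_j$. By \eqref{Relations}, it follows that $s_i$, $n$ and any $f\in C(Z)$ all normalise $\mathsf{D}^+$. Hence
\begin{equation}\label{Monomial}
m=s_\mu(n\otimes f)s_\nu^*
\end{equation}
normalises $\mathsf{D}(P)$. The kernel of $\Psi$ is densely spanned by those $m$ for which $\mu\neq\nu$, or $\mu=\nu$ and $n$ is free. If $\mu$ and $\nu$ have the same length then $m^2=0$. Say their lengths differ by $k>0$. As $\zeta$ has no periodic points, a partition of unity reduces us to the case where $f\cdot(f\circ\zeta^k)=0$. Then $fs_\nu^*s_\mu f=0$, by \eqref{Relations}, so again $m^2=0$. This proves \eqref{Kernel}.
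\end{proof}

\begin{thm}
$\mathsf{T}(P)$ is a stable Kirchberg algebra.
\end{thm}

\begin{proof}
As $P$ is non-unital and contains an approximate unit of $\mathsf{T}(P)$, the hull is non-unital. So it suffices to show that every positive $b$ is Cuntz below every non-zero positive $y$.

First we reduce to diagonal $y$. After scaling, we have a character $\omega$ of $\mathsf{D}(P)$ with $\omega(\Psi(y))=1$. Take free normalisers $n_1,\ldots,n_l$ whose sum is within $1/4$ of $y-\Psi(y)$. For each $j$, $\omega$ vanishes on $n_j^*n_j$ or $n_jn_j^*$. We can thus find a positive contraction $h\in\mathsf{D}(P)$, equal to $1$ near $\omega$, such that $\sum_j\|hn_jh\|<1/4$ and $\Psi(y)\geq3/4$ on $\mathrm{supp}(h)$. Any non-zero positive $d\in\mathsf{D}(P)$ with $dh=d$ then satisfies $dyd\geq d^2/4$.

So we may assume $y\in\mathsf{D}(P)$ and $\|y\|=1$. Take a self-adjoint finite sum $y'=\sum_\mu s_\mu d_\mu s_\mu^*$ with $\|y-y'\|<1/4$. Some entry $y_{\kappa\kappa}\in D^+$ exceeds $3/4$ at some point $(\chi_i,z)$. As $\chi_i$ occurs infinitely often, we can take $i$ to be a letter appearing in none of the words $\mu$. With $s=s_\kappa s_i$, \eqref{Relations} yields
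\[s^*y's=y'_{\kappa\kappa}(\chi_i,\zeta(\cdot))\in C(Z).\]
This function exceeds $1/2$ on the support of some non-zero $g\in C(Z)_+$, and hence $gs^*ysg\geq g^2/4$. By minimality, $\sum_{k=1}^pg^2\circ\zeta^k\geq\varepsilon$, for some $p$ and $\varepsilon>0$. Let $w=\sum_{k=1}^ps_{\mu_k}$, where the words $\mu_k$ have length $k$ and distinct first letters. Then
\[(sgw)^*y(sgw)\geq\tfrac{1}{4}w^*g^2w=\tfrac{1}{4}\sum_{k=1}^pg^2\circ\zeta^k\geq\tfrac{\varepsilon}{4}.\]
Thus $r=sgwb^{1/2}\in\mathsf{T}(P)$ satisfies $r^*yr\geq\frac{\varepsilon}{4}b$, as required.
\end{proof}

The point of using Toeplitz algebras is that morphisms extend to them under the mild condition of being marked.

\begin{prp}\label{HullMorphism}
Every marked morphism $F:P\rightarrow P'$ extends to an injective morphism $\mathsf{T}(F):\mathsf{T}(P)\rightarrow\mathsf{T}(P')$. More precisely, any choice of the characters $\chi'$ yields an injection $i\mapsto i'$ of letters and phases $\lambda_i$ such that
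\[\mathsf{T}(F)(s_\mu cs_\nu^*)=\lambda_\mu\overline{\lambda_\nu}s_{\mu'}(F\otimes\mathrm{id})(c)s_{\nu'}^*,\]
where $\lambda_\mu$ is the product of the phases along $\mu$, $i(\chi)'=i(\chi')$ and $\lambda_{i(\chi)}=1$.
\end{prp}

\begin{proof}
As $F$ preserves expectations, $\pi_\chi(a)\xi_\chi\mapsto\pi_{\chi'}(F(a))\xi_{\chi'}$ is an isometry. As $F$ preserves normalisers, it takes basis vectors to multiples of basis vectors. Moreover, $\chi\mapsto\chi'$ is injective. Summing these isometries thus gives an isometry $V:H\rightarrow H'$ with $V\xi_i=\lambda_i\xi_{i'}$ and $V\pi(a)=\pi'(F(a))V$. Consequently $F\otimes\mathrm{id}$ and
\[\xi_i\otimes c\mapsto\lambda_is_{i'}(F\otimes\mathrm{id})(c)\]
form a representation of $H\otimes C$ in $\mathsf{T}(P')$. Universality yields $\mathsf{T}(F)$, which is non-zero and hence injective. It is a morphism, by Lemma \ref{Spanning} applied to \eqref{Monomial}.
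\end{proof}

\begin{lem}\label{Shift}
For each letter $i$, $y\mapsto s_iys_i^*$ is an injective morphism from $\mathsf{T}(P)$ to itself which represents the identity in KK-theory.
\end{lem}

\begin{proof}
It is a morphism, again by Lemma \ref{Spanning}. Conjugation by the column isometries $(\cos t,\ s_i\sin t)^{\mathsf{t}}$ gives a homotopy, within $M_2(\mathsf{T}(P))$, from $y\oplus0$ to $0\oplus s_iys_i^*$.
\end{proof}

\part{Kirchberg Algebras}

\section{Moore Spaces}\label{MooreSpaces}

Here we realise KK-classes between commutative algebras. The idea that line bundles account for what K-theory adds to stable homotopy goes back to Segal \cite{Segal1973} and Snaith \cite{Snaith1979}, although we will not need their theorems.

\subsection{Cells}

For a countable set $V$, let $S^n(V)=C_0(V\times\mathbb{R}^n)$. Fixing a generator for the K-theory of each $\mathbb{R}^n$, we identify $K_n(S^n(V))$ with the free abelian group $\mathbb{Z}[V]$. For $n=2$ we take the generator $\mathsf{b}=[\mathsf{H}]-1$, where $\mathsf{H}$ is the Hopf bundle on the $2$-sphere $\mathbb{S}^2$. Call a homomorphism $S^n(R)\rightarrow S^n(V)$ \emph{tame} if it maps each summand $C_0(\mathbb{R}^n)$ into finitely many summands.

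\begin{lem}\label{Tame}
For $n\geq2$, every homomorphism $\mathbb{Z}[R]\rightarrow\mathbb{Z}[V]$ is induced by a tame homomorphism $S^n(R)\rightarrow S^n(V)$, which is unique up to homotopy.
\end{lem}

\begin{proof}
Let $(d_{vr})$ be the matrix of the given map. In each $\{v\}\times\mathbb{R}^n$, choose disjoint open balls, $|d_{vr}|$ of them for each $r$. Identify the balls belonging to $r$ with $\{r\}\times\mathbb{R}^n$, preserving orientation precisely when $d_{vr}>0$. This defines a tame homomorphism as required.

Now take two such homomorphisms. Let $R_v$ be the set of $r$ on whose summand the $v$-component of at least one of them is non-zero. The two $v$-components are given by pointed maps from $\mathbb{S}^n$ to the one-point compactification of $R_v\times\mathbb{R}^n$. This is a finite wedge of $n$-spheres or the $n$-dimensional Hawaiian earring. In either case, an element of its $n$th homotopy group is determined by its degrees onto the individual spheres, by the Hurewicz theorem or by \cite{EK2000} respectively. So the $v$-components are homotopic through homomorphisms factoring through $S^n(R_v)$. Each $r$ lies in only finitely many $R_v$, so these homotopies combine to a point-norm continuous path of homomorphisms $S^n(R)\rightarrow S^n(V)$.
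\end{proof}

Let $G=(G_0,G_1)$ be a pair of countable abelian groups. For $i=0,1$, let
\[V_i=G_i\times\mathbb{N}\qquad\text{and}\qquad n_i=3-i,\]
let $\epsilon:\mathbb{Z}[V_i]\rightarrow G_i$ be given by $\epsilon(g,k)=g$, and let $R_i$ be a basis of its kernel. Choose a tame $\delta_i:S^{n_i}(R_i)\rightarrow S^{n_i}(V_i)$ inducing the inclusion and form its mapping cone
\[M_i=\{(a,f)\in S^{n_i}(R_i)\oplus C_0((0,1],S^{n_i}(V_i)):f(1)=\delta_i(a)\}.\]
We define $M=M(G)=M_0\oplus M_1=C_0(X)$. The space $X$ contains the open \emph{cells}
\[c_v=\{v\}\times\mathbb{R}^{n_i}\times(0,1),\qquad\text{for }v\in V_i.\]
Their union determines an ideal $J$ with quotient
\[Q=S^3(R_0)\oplus S^2(R_1).\]
By the six-term exact sequence, $K_i(M)=G_i$, where the standard generator of $K_i(C_0(c_v))$ is sent to $\epsilon(v)$.

\subsection{Bott Periodicity}

The $3$-dimensional part of $Q$ has the same dimension as the cells carrying $K_1$. The $2$-dimensional part, however, must be made to reach the $4$-dimensional cells carrying $K_0$.

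\begin{lem}\label{Bott}
There is a patch $(W,L)$ over $\mathbb{R}^4$ and a proper map $w:W\rightarrow\mathbb{R}^2$ such that $\iota_{(W,L)}\circ[w^*]$ takes $\mathsf{b}$ to any prescribed generator of $K_0(C_0(\mathbb{R}^4))$.
\end{lem}

\begin{proof}
Identify $\mathbb{R}^3\setminus\{0\}$ with $\mathbb{R}\times\mathbb{S}^2$. Evaluation at $0$ yields an exact sequence
\[0\rightarrow K_0(\mathbb{C})\rightarrow K_1(C_0(\mathbb{R}\times\mathbb{S}^2))\rightarrow K_1(C_0(\mathbb{R}^3))\rightarrow0.\]
If $u$ generates $K_1(C_0(\mathbb{R}))$ then the middle group has basis $u\otimes1$ and $u\otimes[\mathsf{H}]$. The exponential map takes $[1]$ to the class of a radial unitary, namely $\pm u\otimes1$. Hence $u\otimes[\mathsf{H}]$ is sent to a generator. Now let $W=\mathbb{R}\times(\mathbb{R}^3\setminus\{0\})=\mathbb{R}^2\times\mathbb{S}^2$, let $L$ be the pullback of $\mathsf{H}$ and let $w$ be the projection. The class in question pulls back along $w$, tensors with $L$ and extends by zero, so it takes $\mathsf{b}$ to a generator. Composing $w$ with a reflection changes the sign.
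\end{proof}

Identify $\mathbb{R}^4$ with $\mathbb{R}^3\times(0,\frac{1}{2})$. We obtain a copy $W_v$ of this patch in the lower half of $c_v$, for each $v\in V_0$. With the appropriate sign, which is the same for all $v$, it takes $\mathsf{b}$ to $\epsilon(v)\in K_0(M)$.

From now on, primes denote the objects built from a second pair $G'$. Given $x\in KK(M,M')$, a \emph{labelling} of $x$ is a pair of injections $\sigma:V_i\rightarrow V'_i$ with $\epsilon\circ\sigma=x_*\circ\epsilon$. Labellings exist because each element of $G_i'$ has infinitely many labels. For the same reason, we may prescribe any single admissible value of $\sigma$.

\begin{thm}\label{Realisation}
For every $x\in KK(M,M')$ with labelling $\sigma$, there is a patchwork $Y$ over $X'$ and a morphism $\varphi:M\rightarrow M'[Y]$ with
\[\iota_Y\circ[\varphi]=x.\]
Moreover, for each $v\in V_0$, the pullback of $W_v$ is the single patch $W_{\sigma(v)}$, which is mapped to $W_v$ by the canonical identification.
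\end{thm}

\begin{proof}
First we realise $x_*$. Let $\eta:S^{n_i}(V_i)\rightarrow S^{n_i}(V'_i)$ relabel the summands by $\sigma$. The induced map takes $\ker\epsilon$ into $\ker\epsilon$, and we let $\eta_R:S^{n_i}(R_i)\rightarrow S^{n_i}(R'_i)$ be a tame homomorphism inducing this restriction. By Lemma \ref{Tame}, there is a homotopy $(\Theta_t)_{t\in[0,1]}$ from $\eta\circ\delta_i$ to $\delta'_i\circ\eta_R$. Take a homeomorphism $\ell:(0,\frac{3}{4}]\rightarrow(0,1]$ fixing $(0,\frac{1}{2}]$ pointwise and define $h_i:M_i\rightarrow M'_i$ by $h_i(a,f)=(\eta_R(a),f')$, where
\[f'(t)=\begin{cases}\eta(f(\ell(t)))&\text{if }t\leq\frac{3}{4}\\ \Theta_{4t-3}(a)&\text{if }t\geq\frac{3}{4}.\end{cases}\]
Let $h=h_0\oplus h_1$. Under the dual partial map from $X'$ to $X$, the preimage of $c_v$ is the lower three quarters of $c_{\sigma(v)}$. It is mapped homeomorphically onto $c_v$, and canonically on the lower half. In particular $h_*=x_*$.

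As $K_*(J)$ is free, the UCT shows that $x-[h]$ restricts to $0$ in $KK(J,M')$. The quotient map $p:M\rightarrow Q$ is semisplit, so we have $y\in KK(Q,M')$ with
\[x=[h]+y\circ[p].\]
For each $r\in R_0$, choose $v\in V_1'$ with $y_*(r)=\epsilon(v)$. Take the patch $c_v$ with the trivial bundle, together with a homeomorphism onto $\{r\}\times\mathbb{R}^3$ matching the generators. For each $r\in R_1$, choose $v\in V'_0$ with $y_*(r)=\epsilon(v)$. Take the patch $W_v$, together with its proper map to $\{r\}\times\mathbb{R}^2$. Let $Y_1$ be the resulting patchwork, indexed by $R_0\sqcup R_1$, and let
\[\tau:Q\rightarrow C_0(|Y_1|)\subseteq M'[Y_1]\]
be dual to these maps. Then $\iota_{Y_1}\circ[\tau]$ agrees with $y$ on K-theory. As $K_*(Q)$ is free, $\iota_{Y_1}\circ[\tau]=y$.

Now let $Y$ consist of the trivial bundle on $X'$ together with $Y_1$, and let
\[\varphi=(h,\tau\circ p):M\rightarrow C_0(X')\oplus C_0(|Y_1|)=C_0(|Y|).\]
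This is a morphism, as its range lies in the diagonal, and $\iota_Y\circ[\varphi]=[h]+y\circ[p]=x$. The patches of $Y_1$ are mapped into the spectrum of $Q$, which misses all the cells. So the last statement follows from our description of $h$.
\end{proof}

\section{The Models}\label{Models}

We now turn $M(G)$ into a Kirchberg algebra in three steps, making it marked, adding diagonal projections and then taking the hull. Each algebra we build comes with a KK-equivalence to $M$, through which we identify KK-groups.

\begin{center}
\textbf{All objects in this section depend only on $G$, not on $x$ or $\sigma$.}
\end{center}

\subsection{Marks}

Let $Y_G$ consist of the patchwork $\widehat{Y}$ over $X$ from Lemma \ref{Universal} together with $(W_v)_{v\in V_0}$. Let $N=M[Y_G]$, which is Morita equivalent to $M$, and let
\[\beta_v:C_0(\mathbb{R}^2)\rightarrow C_0(W_v)\subseteq N\]
be dual to the proper map on $W_v$. Thus $\beta_{v*}(\mathsf{b})=\epsilon(v)$.

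\begin{prp}\label{StepN}
Each $x\in KK(M,M')$ with labelling $\sigma$ is represented by a morphism $F_N:N\rightarrow N'$ such that $F_N\circ\beta_v=\beta_{\sigma(v)}$, for all $v\in V_0$.
\end{prp}

\begin{proof}
Take $\varphi$ from Theorem \ref{Realisation}. The patchwork $\varphi^*Y_G$ consists of small patches and the patches $W_{\sigma(v)}$. Embed the former in $\widehat{Y}'$ and send the latter to themselves. Composing the morphism from Proposition \ref{Pullback} with the resulting inclusion $M'[\varphi^*Y_G]\rightarrow N'$ yields $F_N$.
\end{proof}

There is no reason for $F_N$ to be marked, or even injective. To remedy this, we add a KK-contractible summand that can record everything $F_N$ forgets. Let $\mathfrak{C}$ be the Cantor space, fix a C*-diagonal $C(X_2)$ in $\mathcal{O}_2$ (see \cite{SW2025}) and consider
\[U=C(\mathfrak{C})\otimes\mathcal{K}(\ell^2(\mathbb{N}))\otimes\mathcal{O}_2,\qquad\text{with diagonal}\qquad C_0(\mathfrak{C}\times\mathbb{N}\times X_2).\]
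Fix a countable dense set $\Omega_U=\mathfrak{C}_0\times\mathbb{N}\times X_{2,0}$ in this spectrum. Also fix the projection $q=1\otimes e_{00}\otimes1$ and a point $\chi_0\in\Omega_U$ with $\chi_0(q)=1$. These are the same for all $G$.

Pull back $Y_G$ along a continuous surjection from $\mathfrak{C}$ onto the one-point compactification of $X$. Line bundles on open subsets of $\mathfrak{C}$ are trivial, so the result embeds in the patchwork of countably many trivial bundles on $\mathfrak{C}$. Proposition \ref{Pullback} thus yields a morphism
\[\theta:N\rightarrow C(\mathfrak{C})\otimes\mathcal{K}(\ell^2(2\mathbb{N}+1))\otimes1\subseteq U\]
which is injective on the diagonal. Let $P=N\oplus U$. Extend $\theta$ to a morphism $\kappa:P\rightarrow U$, which acts on the summand $U$ by $e_{kl}\mapsto e_{2k,2l}$, and let
\[\Omega=\{\chi\circ\kappa:\chi\in\Omega_U\}\setminus\{0\}.\]
As $\kappa$ is injective on the diagonal, $\Omega$ is dense, so $P$ is a marked pair. Viewing $\Omega_U$ as a set of characters on the second summand, we also have $\Omega_U\subseteq\Omega$. As $U$ is KK-contractible, the projection $P\rightarrow N$ is a KK-equivalence.

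\begin{prp}\label{StepP}
With $F_N$ as above, $F(a,u)=(F_N(a),\kappa(a,u))$ defines a marked morphism $P\rightarrow P'$ representing $x$, with $F(q)=q$ and $\chi_0\circ F=\chi_0$.
\end{prp}

\begin{proof}
Every element of $\Omega$ has the form $\chi\circ\kappa=\chi\circ F$, for some $\chi\in\Omega_U\subseteq\Omega'$. The projections onto $N$ and $N'$ intertwine $F$ and $F_N$, so $F$ represents $x$. The last two equations hold because $\kappa$ fixes the $0$th coordinate.
\end{proof}

When we form $\mathsf{T}(F)$ below, we always choose $\chi_0'=\chi_0$.

\subsection{Projections}

To treat unital algebras, we need diagonal projections in every $K_0$-class. In $\mathsf{T}(P)$, let $s=s_{i(\chi_0)}$, so that $qs=s$. Let $O$ be the compact open support of $q$ in the spectrum of $\mathsf{D}(P)$. Viewing $C(\mathbb{S}^2)$ as the unitisation of $C_0(\mathbb{R}^2)$, we define unital homomorphisms
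\[\gamma_v:C(\mathbb{S}^2)\rightarrow C(O)\qquad\text{by}\qquad\gamma_v(\lambda1+a)=\lambda q+s\beta_v(a)s^*.\]
Let $L_v$ be the pullback of $\mathsf{H}$ along the corresponding map $O\rightarrow\mathbb{S}^2$, and let
\[P_1=\mathsf{T}(P)[(O,L_v)_{v\in V_0}].\]
This is simple, non-unital and Morita equivalent to $\mathsf{T}(P)$. Let $e_v$ be the characteristic function of the $v$th patch. By Lemma \ref{Shift}, its class in $G_0$ is
\begin{equation}\label{Class}
[e_v]=\gamma_{v*}[\mathsf{H}]=[q]+\beta_{v*}(\mathsf{b})=\epsilon(v).
\end{equation}

Fix $z_0\in Z$, the same for all $G$. Let $\omega\in O$ be the character of $\mathsf{D}(P)$ that evaluates the entry of the empty word at $(\chi_0,z_0)$. Let $\omega_v$ be the copy of $\omega$ in the $v$th patch. As $P_1$ is simple, it is a marked pair with marks $\{\omega_v:v\in V_0\}$.

\begin{prp}\label{StepP1}
Each $x\in KK(M,M')$ with labelling $\sigma$ is represented by a marked morphism $F_1:P_1\rightarrow P_1'$ such that $F_1(e_v)=e_{\sigma(v)}$, for all $v\in V_0$.
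\end{prp}

\begin{proof}
By Propositions \ref{HullMorphism}, \ref{StepN} and \ref{StepP}, $\mathsf{T}(F)$ represents $x$, preserves $q$ and satisfies $\omega'\circ\mathsf{T}(F)=\omega$. Moreover,
\[\mathsf{T}(F)(\gamma_v(\lambda1+a))=\lambda q+s\big(\beta_{\sigma(v)}(a),\theta(\beta_v(a))\big)s^*.\]
Here $\theta\circ\beta_v$ takes values in $C_0(\mathfrak{C}\times\mathbb{N})$. It is thus given by a pointed map from a zero-dimensional compact space to $\mathbb{S}^2$. Any such map is uniformly close to a locally constant pointed map and is therefore null-homotopic. It follows that $\mathsf{T}(F)\circ\gamma_v$ is homotopic to $\gamma_{\sigma(v)}$ through unital homomorphisms $C(\mathbb{S}^2)\rightarrow C(O')$.

Consequently, $(O,L_v)$ pulls back along $\mathsf{T}(F)$ to a patch isomorphic to $(O',L_{\sigma(v)})$. As $\sigma$ is injective, Proposition \ref{Pullback} followed by the resulting embedding of patchworks gives a morphism $F_1$ which represents $x$ and takes $e_v$ to $e_{\sigma(v)}$. It is marked because $\omega'_{\sigma(v)}\circ F_1=\omega_v$.
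\end{proof}

\subsection{Fullness}

Let $T_G=\mathsf{T}(P_1)$. This is a stable Kirchberg algebra which is KK-equivalent to $M(G)$, so it satisfies the UCT and has K-theory $G$.

Now take any UCT Kirchberg algebra $A$ and let $G=K_*(A)$. By \eqref{Class} and Theorem \ref{KP}\eqref{KPiso}, we can fix an identification
\[A=\begin{cases}T_G&\text{if }A\text{ is stable}\\ e_{v_A}T_Ge_{v_A},\quad v_A=([1_A],0),&\text{if }A\text{ is unital}.\end{cases}\]
We define $D_A$ to be $\mathsf{D}(P_1)$ or $e_{v_A}\mathsf{D}(P_1)$ accordingly.

\begin{thm}\label{Fullness}
For all UCT Kirchberg algebras $A$ and $B$, every $x\in KK(A,B)$ is represented by an injective morphism $(A,D_A)\rightarrow(B,D_B)$. If $A$ and $B$ are unital and $x_*[1_A]=[1_B]$ then it can be taken to be unital.
\end{thm}

\begin{proof}
Let $G=K_*(A)$ and $G'=K_*(B)$. The inclusions $A\subseteq T_G$ and $B\subseteq T_{G'}$ are both morphisms and KK-equivalences, so we may view $x$ as an element of $KK(M,M')$. For any labelling $\sigma$, Propositions \ref{StepP1} and \ref{HullMorphism} yield an injective morphism $\psi:T_G\rightarrow T_{G'}$ which represents $x$ and takes each $e_v$ to $e_{\sigma(v)}$.

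If $B$ is stable then we just restrict $\psi$ to $A$. If $A$ and $B$ are unital and $x_*[1_A]=[1_B]$ then we choose $\sigma$ with $\sigma(v_A)=v_B$, and $\psi$ restricts to a unital morphism $A\rightarrow B$. In the remaining cases $B$ is unital, and we let $t=s_{i(\omega'_{v_B})}$. Then $e_{v_B}t=t$, so $a\mapsto t\psi(a)t^*$ maps $A$ into $B$. By Lemma \ref{Shift}, it is a morphism representing $x$.
\end{proof}

\begin{cor}
Let $\varphi:A\rightarrow B$ be a non-zero homomorphism between UCT Kirchberg algebras, where $\varphi$ is unital or $B$ is stable. Then $\varphi$ is asymptotically unitarily equivalent to a homomorphism induced by a Fell morphism between the Weyl bundles of $(A,D_A)$ and $(B,D_B)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{Fullness} to $[\varphi]$, followed by Theorem \ref{KP}\eqref{KPunique} and the duality in \cite{Bice2021}.
\end{proof}

\begin{cor}
Consider the category of Fell line bundles over second countable minimal principal amenable \'etale groupoids, with Fell morphisms. Taking reduced C*-algebras defines a functor to the bootstrap subcategory of $KK$, which is full and essentially surjective on the full subcategory of Weyl bundles of the algebras $T_G$.
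\end{cor}

\begin{proof}
The functor takes values in the bootstrap category, by \cite{BarlakLi2017}. The Weyl groupoid of $T_G$ is minimal and amenable, as $T_G$ is simple and nuclear. Every UCT algebra with K-theory $G$ is KK-equivalent to $T_G$, and fullness is Theorem \ref{Fullness}.
\end{proof}

\section{Twists}\label{Twists}

A Fell morphism in \cite{Bice2021} has two parts, a proper continuous star-bijective functor $\phi$ defined on an open subgroupoid and a map of the bundles over it. For trivial line bundles we could discard the second part and use only the homomorphisms $a\mapsto a\circ\phi$, extended by zero. Let us call these \emph{untwisted}. They include the homomorphisms induced by open inclusions of groupoids, and they commute with pointwise complex conjugation. Conjugation was used to obstruct untwisted models of algebras in \cite{BussSims2021}, and actions that differ from their opposites were studied in \cite{DHP2016}. Here we observe that it obstructs a single KK-class.

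\begin{thm}\label{Necessity}
Let $A$ be a UCT Kirchberg algebra with $K_0(A)\cong K_1(A)\cong\mathbb{Z}/3$. Then $A$ has an automorphism $\alpha$, acting trivially on K-theory, such that no endomorphism with the same KK-class commutes with a conjugate-linear automorphism of $A$. In particular, $[\alpha]$ is not represented by an untwisted endomorphism of $C^*_\mathsf{r}(\Gamma)$, for any \'etale groupoid $\Gamma$ and any identification $A=C^*_\mathsf{r}(\Gamma)$.
\end{thm}

\begin{proof}
Take $y\in\mathrm{Ext}(K_0(A),K_1(A))\oplus\mathrm{Ext}(K_1(A),K_0(A))\subseteq KK(A,A)$ with both components non-zero. Then $1+y$ is invertible and acts trivially on K-theory, so it is the class of an automorphism $\alpha$, by Theorem \ref{KP}\eqref{KPiso}.

Say an endomorphism $\varphi$ with $[\varphi]=1+y$ commutes with a conjugate-linear automorphism $c$. Then $c$ acts pointwise on the mapping torus extension
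\[0\rightarrow SA\rightarrow A_\varphi\rightarrow A\rightarrow0,\qquad A_\varphi=\{f\in C([0,1],A):f(1)=\varphi(f(0))\}.\]
The class of this extension is $\pm y$. So for $i=0,1$ we have non-split exact sequences
\[0\rightarrow K_i(SA)\rightarrow K_i(A_\varphi)\rightarrow K_i(A)\rightarrow0,\]
and hence $K_i(A_\varphi)\cong\mathbb{Z}/9$. As $c$ preserves projections and unitaries, it acts on these sequences. Say it acts on $K_i(A)$ by the sign $\varepsilon_i$. An automorphism of $\mathbb{Z}/9$ acts by the same sign on its subgroup and its quotient of order $3$, so $c$ also acts on $K_i(SA)$ by $\varepsilon_i$.

The index isomorphism $K_1(A)\cong K_0(SA)$ is natural for real-linear homomorphisms, so $\varepsilon_0=\varepsilon_1$. On the other hand, the Bott isomorphism $K_0(A)\cong K_1(SA)$ is induced by $p\mapsto e^{2\pi it}p+1-p$, and $c$ takes this loop to the inverse of the loop for $c(p)$. Thus $\varepsilon_1=-\varepsilon_0$, which is impossible in $\mathbb{Z}/3$.
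\end{proof}

\section*{Concluding Remarks}

For UCT Kirchberg algebras, the Fell morphisms of \cite{Bice2021} thus reach everything that classification can distinguish, while untwisted groupoid morphisms do not. What we have proved is fullness, which is less than an equivalence of categories. Our lifts of KK-classes are not unique, we have not chosen them compatibly with composition, and we lift KK-equivalences to embeddings rather than isomorphisms. It would be interesting to know whether $D_A$ can be chosen so that every automorphism of $A$ is asymptotically unitarily equivalent to an automorphism of $(A,D_A)$.

We also leave open the stably finite case. Our hulls place infinitely many copies of the whole unit space near every point, which rules out traces. The results of \S\ref{Patchworks} and \S\ref{MooreSpaces} make no use of infiniteness, however, so they could serve as the K-theoretic part of such an extension.

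\end{document}
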